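\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}
\title{Equivariant functions on torsors and twists of symmetric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $L/K$ be a finite Galois extension of fields in which $2\neq 0$, and let its group $\Gamma$ act by isometries on a quadratic $K$-space $(M,q)$. This action is a Galois cocycle with values in ${\bf O}(q)$, and so it determines a twisted form of $q$. Building on Serre's study of trace forms [Se], Fr\"ohlich [F] described this twist explicitly in terms of the trace of $L/K$ and the $\Gamma$-fixed points of $L\otimes_K M$. For constant groups the construction was carried over to schemes in [EKV] and [CNET].

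Cassou-Nogu\`es, Chinburg, Morin and Taylor [CCMT1] replaced $\Gamma$ by a finite flat, generically \'etale group scheme $G=\Spec(A)$ over a domain $R$, and $L$ by the algebra $B$ of a $G$-torsor $X$, which may be ramified. Their main result, Theorem 4.1, states that under a hypothesis on the integrals of $A$ the twist of $(M,q)$ by $X$, defined by flat cohomology, is isometric to the {\it algebraic twist}
$$(\mathcal D^{-1/2}(B)\otimes_R M,\ \Tr\otimes q)^A ,$$
where $\mathcal D^{-1/2}(B)$ is a square root of the codifferent. (See also [CCMT2]; our numbering and comparisons refer to [CCMT1].) Twists by more general torsors are studied in [CCMT3] and [CM], and the forms $(\mathcal D^{-1/2}(B),\Tr)$ in [CT], but we know of no other proof of this formula in the ramified case.

The original proof passes through the theory of modules over the dual algebra $A^D$. In order to construct the algebraic twist it uses the Larson--Sweedler theorem, the unimodularity of $A^D$, the $A^D$-projectivity of $B$ and of $B\otimes_R M$, and a non-degeneracy theorem for forms on fixed points. It then determines the twist by the trivial torsor through a Hopf algebra calculation, and transports a cocycle along the resulting isometry.

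Our purpose is to prove the same theorem without any of these steps. We regard the elements of $(B\otimes_R M)^A$ as equivariant functions $f:X\to M$. The key point is that the sum over the group which gives the trace is the same as the sum over the group which produces fixed points. As a result the trace drops out of the formula, and the algebraic twist is simply
$$(f,h)\mapsto q(f(x),h(x)).$$
Evaluation at a point $x$ is then an isometry onto $(M,q)$, and the equivariance of $f$ is the required identity of cocycles. Ramification enters only through one short lemma, which computes $\Tr(B)$ and the codifferent. Apart from elementary facts on flat and projective modules, we quote only the cohomological classification of twisted forms, which is needed to state the theorem.

The devices we combine are classical. Describing an associated bundle by equivariant functions is standard in descent theory (see [J], I.5), and the form induced on invariants appears, for Fontaine's period rings, in [CM]. In Lemma 2.1 we produce an integral as a trace; for this idea see the account by Kauffman and Radford [KR] of arguments of Kuperberg and Van Daele. The elements $u_i,v_i$ in the same lemma are the Galois coordinates of Chase, Harrison and Rosenberg [CHR], in the Hopf algebra version of Kreimer and Takeuchi [KT].

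The paper is arranged as follows. Section 2 contains the notation and the lemma on the trace. In Section 3 we recall the definition of the algebraic twist and remove the trace from it. The theorem is proved in Section 4, and Section 5 treats an example.

\section{Principal homogeneous spaces and traces}

\subsection{Algebraic preliminaries}

We work under the hypotheses of [CCMT1]. Thus $R$ is a noetherian domain containing $1/2$, with fraction field $K$, and we fix an algebraic closure $\Omega$ of $K$. Tensor products are taken over $R$. The letter $T$ denotes a commutative $R$-algebra, and a subscript $T$ denotes extension of scalars.

Let $A$ be a commutative, finite, locally free Hopf $R$-algebra with counit $\varepsilon$, and put $G=\Spec(A)$. Its module of integrals is
$$I(A)=\{a\in A\mid a'a=\varepsilon(a')a\ \text{ for all } a'\in A\}.$$
We assume throughout the hypothesis ${\bf H_2}$ of [CCMT1]: {\it the $K$-algebra $A_K$ is separable, and $\varepsilon(I(A))=\lambda R$, where $\lambda=c^2$ for some $c\in R$.} We fix $c$, together with an element $\theta\in I(A)$ such that $\varepsilon(\theta)=\lambda$.

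A right $A$-comodule $V$, with structure map $\alpha:V\to V\otimes A$, is a left module over $A^D=\mathrm{Hom}_R(A,R)$. In particular the group $G(T)\subset A^D_T$ acts on $V_T$. The module of fixed points $V^A$ is the kernel of $v\mapsto\alpha(v)-v\otimes1$.

A {\it symmetric bundle} is a finitely generated projective $R$-module with a symmetric bilinear form which identifies it with its dual. We fix an {\it $A$-equivariant} symmetric bundle $(M,q)$. This means that $M$ is a comodule and that $q(um,n)=q(m,S^D(u)n)$ for $u\in A^D$, where $S^D$ is the antipode of $A^D$. Since $S^D(g)=g^{-1}$ for $g\in G(T)$, the points of $G$ act by isometries, and this defines the representation $\rho:G\to{\bf O}(q)$.

We also fix a {\it principal homogeneous space} $B$ for $A$ and put $X=\Spec(B)$. So $B$ is a commutative, finite, flat comodule algebra with $B^A=R$, and
$$X\times G\to X\times X,\qquad (x,g)\mapsto(x,xg),$$
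is an isomorphism. Being locally free and non-zero, $B$ is faithfully flat over $R$. The algebra $A$ is itself a principal homogeneous space.

We treat elements of $B\otimes M$ as $M$-valued functions on $X$: the value of $f$ at $x\in X(T)$ is $f(x)=(x\otimes 1)(f)\in M_T$. By Yoneda's lemma, any family of maps $X(T)\to M_T$ which is natural in $T$ comes from a unique $f$. We use the same language for the other affine schemes which occur. The diagonal coaction on $B\otimes M$ sends $f$ to the function $(x,g)\mapsto g\cdot f(xg)$ on $X\times G$. Therefore
$$N=(B\otimes M)^A$$
consists of the functions which satisfy
\begin{equation}\label{equiv}
f(xg)=g^{-1}\cdot f(x)\qquad\text{for all } T \text{ and all } x\in X(T),\ g\in G(T).
\end{equation}

Finally, put $\Gamma=G(\Omega)$ and $P=X(\Omega)$. The set $P$ is non-empty, and any of its points identifies $X_\Omega$ with $G_\Omega$. Hence $\Gamma$ acts simply transitively on $P$ and, as $A_K$ is separable,
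$$A_\Omega=\Map(\Gamma,\Omega),\qquad B_\Omega=\Map(P,\Omega),\qquad \Tr(b)=\sum_{x\in P}b(x),$$
where $\Tr$ is the trace of $B_K/K$. A projective $R$-module embeds in its extension to $\Omega$, so identities between functions defined over $R$ or $K$ may be checked on $\Omega$-points. For instance, $I(A)$ is the set of elements of $A$ which vanish on $\Gamma\setminus\{1\}$.

\subsection{The trace and the codifferent}

The codifferent $\mathcal D^{-1}(B)$ is the set of $z\in B_K$ such that $\Tr(zB)\subset R$.

\begin{lem}\label{trace}
We have $\lambda\neq0$, $\ \Tr(B)=\lambda R$ and $\mathcal D^{-1}(B)=\lambda^{-1}B$.
\end{lem}

\begin{proof}
Fix $b\in B$. For $g\in G(T)$, let $\chi(g)\in T$ be the trace of the endomorphism $z\mapsto b\cdot(gz)$ of the projective $T$-module $B_T$. Traces commute with base change, so $\chi$ is a function on $G$, that is, an element of $A$. An element $\gamma\neq1$ of $\Gamma$ fixes no point of $P$. In the basis of $B_\Omega$ formed by the characteristic functions of points, the matrix of $z\mapsto b\cdot(\gamma z)$ therefore has zero diagonal, and $\chi(\gamma)=0$. Hence $\chi\in I(A)$ and
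$$\Tr(b)=\varepsilon(\chi)\in\lambda R .$$
Since $\Tr\neq0$, it follows that $\lambda\neq0$ and that $\lambda^{-1}B\subset\mathcal D^{-1}(B)$.

Next let $\sum_i u_i\otimes v_i\in B\otimes B$ be the function $(x,xg)\mapsto\theta(g)$ on $X\times X$. On $P\times P$ it takes the value $\lambda$ on the diagonal and $0$ elsewhere. Consequently
$$\lambda z=\sum_i u_i\Tr(v_iz)\qquad\text{for all } z\in B_K .$$
This gives $\lambda\mathcal D^{-1}(B)\subset B$. Taking $z=1$, we see that the ideal $\lambda^{-1}\Tr(B)$ of $R$ generates the unit ideal of $B$. By faithful flatness it is equal to $R$.
\end{proof}

\section{The algebraic twist}

The form on fixed points in [CCMT1] is normalized by the element $\theta^D\in A^D$ for which $\theta^D\theta=1_A$. If $u=\sum a_\gamma\gamma\in A^D_\Omega$, then $u\theta$ takes the value $\lambda a_\gamma$ at $\gamma^{-1}$. So the equation $u\theta=1_A$ has exactly one solution in $A_\Omega^D$, namely
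$$\theta^D=\lambda^{-1}\sum_{\gamma\in\Gamma}\gamma .$$
As a linear form on $A$ this is $\lambda^{-1}$ times the trace, and so it belongs to $A^D$ by Lemma \ref{trace} applied to $A$. It therefore acts on $B\otimes M$, by the rule
\begin{equation}\label{average}
(\theta^Df)(x)=\lambda^{-1}\sum_{\gamma\in\Gamma}\gamma\cdot f(x\gamma),\qquad x\in P .
\end{equation}
In view of Lemma \ref{trace} we put $\mathcal D^{-1/2}(B)=c^{-1}B$. We write $\Tr\otimes q$ for the form $(b\otimes m,b'\otimes m')\mapsto\Tr(bb')\,q(m,m')$ on $B_K\otimes M$.

\medskip
\noindent{\bf Definition 1} ([CCMT1], Definition 3). {\it The algebraic twist of $(M,q)$ by $B$ is the module $\tilde M_B=(\mathcal D^{-1/2}(B)\otimes M)^A=c^{-1}N$, with the form $\tilde q_B$ given by
$$\tilde q_B(\theta^Dv,w)=(\Tr\otimes q)(v,w),\qquad v\in \mathcal D^{-1/2}(B)\otimes M,\quad w\in\tilde M_B .$$}

The next proposition shows that this rule does define a form, and computes it. For $f,h\in N$, the function $x\mapsto q(f(x),h(x))$ on $X$ is $G$-invariant by \eqref{equiv}, so it is an element of $B^A=R$. We thus obtain a symmetric bilinear form $r:N\times N\to R$ such that
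\begin{equation}\label{form}
r(f,h)=q(f(x),h(x))\qquad\text{in } T, \text{ for every } x\in X(T).
\end{equation}

\begin{prop}\label{key}
The following properties hold.
\begin{itemize}
\item[i)] We have $N=\theta^D(B\otimes M)$, and this $R$-module is finitely generated and projective.
\item[ii)] The form $\tilde q_B$ is well defined, and $f\mapsto c^{-1}f$ is an isometry from $(N,r)$ onto $(\tilde M_B,\tilde q_B)$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{average}, every function $\theta^Df$ satisfies \eqref{equiv} on $P\times\Gamma$, and hence lies in $N$. By Lemma \ref{trace} there exists $b\in B$ with $\Tr(b)=\lambda$. For $f\in N$, formulas \eqref{equiv} and \eqref{average} give
$$\theta^D(bf)=\lambda^{-1}\Tr(b)f=f .$$
So $\theta^D:B\otimes M\to N$ is a split surjection, which proves i).

Now let $f\in B\otimes M$ and $h\in N$, and choose $x\in P$. Since $h(x\gamma)=\gamma^{-1}\cdot h(x)$ and $\gamma$ is an isometry, we have
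\begin{align*}
(\Tr\otimes q)(c^{-1}f,c^{-1}h)&=\lambda^{-1}\sum_{\gamma\in\Gamma}q\bigl(f(x\gamma),h(x\gamma)\bigr)\\
&=q\Bigl(\lambda^{-1}\sum_{\gamma\in\Gamma}\gamma\cdot f(x\gamma),\ h(x)\Bigr)=r(\theta^Df,h).
\end{align*}
Together with i), this proves ii).
\end{proof}

\section{Comparison with the cohomological twist}

Put $Y=\Spec(R)$, and let $p_1,p_2\in X(B\otimes B)$ be the two projections $X\times X\to X$. The class $[X]$ of the torsor in the flat cohomology set $\check H^1(Y,G)$ is represented, on the covering $X\to Y$, by the unique $g_{12}\in G(B\otimes B)$ such that $p_2=p_1g_{12}$.

The set $\check H^1(Y,{\bf O}(q))$ is in bijection with the isometry classes of symmetric bundles which become isometric to $(M,q)$ on a flat covering ([M], III, Section 4; [DG], III, Section 5). Under this bijection, a bundle $(M',q')$ which admits an isometry $\phi:(M_B,q_B)\to(M'_B,q'_B)$ corresponds to the cocycle $(p_1^*\phi)^{-1}\circ p_2^*\phi$. By definition, the twist $(M_{\rho(X)},q_{\rho(X)})$ is the bundle whose class is $\rho_*[X]$, that is, the class of $\rho(g_{12})$.

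\begin{thm}[{[CCMT1], Theorem 4.1}]\label{main}
The algebraic twist is a symmetric bundle, and
$$(\tilde M_B,\tilde q_B)\simeq(M_{\rho(X)},q_{\rho(X)}).$$
\end{thm}

\begin{proof}
By Proposition \ref{key} we may replace $(\tilde M_B,\tilde q_B)$ by $(N,r)$. For a flat $R$-algebra $T$ and a point $x\in X(T)$, consider the evaluation map
$$e_x:N_T\to M_T,\qquad t\otimes f\mapsto tf(x).$$
Kernels commute with flat base change, so $N_T$ is the module of all $M_T$-valued functions on $X_T$ which satisfy \eqref{equiv}. Since $g\mapsto xg$ is an isomorphism $G_T\to X_T$, the map $e_x$ is bijective: its inverse sends $m$ to the function $xg\mapsto g^{-1}m$. By \eqref{form} it is an isometry, and by \eqref{equiv}
\begin{equation}\label{change}
e_x=\rho(g)\circ e_{xg}\qquad\text{for all } g\in G(T).
\end{equation}

Taking $T=B$ and $x=\mathrm{id}_X$, we obtain an isometry $\phi=e_{\mathrm{id}}^{-1}:(M_B,q_B)\to(N_B,r_B)$. As $N$ is finitely generated and projective and $B$ is faithfully flat, it follows that $N\to\mathrm{Hom}_R(N,R)$ is bijective. Hence $(N,r)$ is a symmetric bundle. We have $p_i^*\phi=e_{p_i}^{-1}$, so by \eqref{change} its cocycle is
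$$(p_1^*\phi)^{-1}\circ p_2^*\phi=e_{p_1}\circ e_{p_1g_{12}}^{-1}=\rho(g_{12}),$$
as required.
\end{proof}

\noindent{\bf Remark.} The square root $c$ served only to move the factor $\lambda^{-1}$ from the form into the module. If $\varepsilon(I(A))=\lambda R$ is merely assumed to be principal, the same proof identifies the twist with $(B\otimes M,\lambda^{-1}\Tr\otimes q)^A$, the form on fixed points being again normalized by $\theta^D$. The rescaled trace form $\lambda^{-1}\Tr$ is the one used in [CT].

\section{An example}

Formula \eqref{form} allows one to compute twists without evaluating a trace. Let $n$ be a positive integer which is a non-zero square in $R$, and let $G=\mu_n$, so that $A=R[t]/(t^n-1)$. Then $I(A)$ is generated by $\theta=1+t+\dots+t^{n-1}$, and ${\bf H_2}$ holds with $\lambda=n$. For $y\in R^\times$ we take the principal homogeneous space $B=R[z]/(z^n-y)$, with coaction $z\mapsto z\otimes t$.

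Let $M$ be the hyperbolic plane with isotropic basis $m_1,m_2$, where $q(m_1,m_2)=1/2$, and with coaction $m_1\mapsto m_1\otimes t$, $m_2\mapsto m_2\otimes t^{-1}$. Then $N$ has basis $z^{-1}\otimes m_1$, $z\otimes m_2$, and by \eqref{form} the matrix of $r$ in this basis is that of $q$. So the twist is isometric to $(M,q)$ for every $y$. This recovers Proposition 5.2 of [CCMT1].

\end{document}
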